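\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[mathscr]{eucal}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\Map}{\mathrm{Map}}
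\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Ind}{\mathrm{Ind}}
\DeclareMathOperator*{\colim}{colim}

\title[General and special adjoint functor theorems]{General and Special Adjoint Functor Theorems for $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the General Adjoint Functor Theorem for $\infty$-categories with no hypothesis on the target, and extend it to sources which are only idempotent complete. We also prove a Special Adjoint Functor Theorem which contains the classical one. It requires a set of objects that cogenerates in a bounded number of steps, and we show that it fails without the bound, both for $(2,1)$-categories and for stable $\infty$-categories. Finally, assuming infinitely many measurable cardinals, we show that the solution set condition cannot be omitted for stable presentable $\infty$-categories. Under this assumption, Brown representability for the dual fails in a well generated triangulated category.
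\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A right adjoint preserves limits, and an adjoint functor theorem says what must be added to obtain the converse. In Freyd's \emph{General Adjoint Functor Theorem} (GAFT), it is the solution set condition on the functor. In his \emph{Special Adjoint Functor Theorem} (SAFT), it is a cogenerating set in a well-powered source category \cite{Fre, ML}.

\smallskip

Nguyen, Raptis and Schrade proved the GAFT for functors $G \colon \D \to \C$ between $\infty$-categories, where $\D$ is locally small and complete and $\C$ is \emph{$2$-locally small} \cite[Theorem 3.2.5]{NRS}. The last condition asks that the mapping spaces of $\C$ have small homotopy groups in positive degrees. It is also assumed in their later extension to weakly complete $n$-categories \cite{NRS2}. We remove it from both theorems (Theorem \ref{GAFT} and Corollary \ref{nGAFT}). For complete $\D$, the only size conditions left are Freyd's own, imposed on the homotopy categories. Both results follow from a theorem which assumes neither completeness of $\D$ nor anything about $\C$ (Theorem \ref{flatGAFT}), and whose two remaining hypotheses cannot be dropped. For ordinary categories this theorem is classical \cite[\S 6.6]{Bo}. A related result, with a cardinality bound on $\D$ and local smallness of $\C$, is \cite[Tag 066U]{Ker}.

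\smallskip

The generalization of the SAFT to $\infty$-categories is left open in \cite[\S 4.1]{NRS}, where the case of a small limit-dense subcategory is proved in dual form. We prove a SAFT which contains this case and Freyd's theorem (Theorem \ref{SAFT}). It applies whenever all objects are obtained from a small set by a bounded, possibly transfinite, iteration of limits and subobjects. For ordinary categories, bounded colimit closures were studied by B\"orger and Tholen \cite{BT2}, extending work of Ad\'amek, Herrlich and Reiterman \cite{AHR}. For triangulated categories, Modoi has a representability theorem in terms of countable towers \cite[Proposition 1.1]{Mo}.

One would like to assume only that $\D$ is well-powered and is the closure of a small set under limits. For ordinary categories this suffices, by Freyd's theorem. We show that it does not suffice for $(2,1)$-categories (Theorem \ref{ex-two}) or for stable $\infty$-categories (Theorem \ref{ex-stable}). The second example gives a triangulated category with coproducts and a single generator which lacks countable products. It therefore does not satisfy Brown representability; compare the counterexamples in \cite{CN, MS}.

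\smallskip

One may also ask whether the solution set condition is automatic for continuous functors on a stable presentable $\infty$-category. This is closely related to a problem left open in Neeman's book \cite{Ne} (see the introduction of \cite{Mo}): does every well generated triangulated category satisfy Brown representability for the dual? We answer both questions negatively, assuming that there are infinitely many measurable cardinals (Theorem \ref{ex-presentable}). We do not know whether this assumption is necessary. It is used nowhere else in the paper.

\bigskip

Section 2 contains a criterion for initial objects and two smallness results. We use them in Section 3 to prove the general adjoint functor theorems. Section 4 is devoted to the special adjoint functor theorem, and Section 5 to the three counterexamples.

\bigskip

\noindent \textbf{Set-theoretical conventions.} As in \cite{NRS}, we fix an inaccessible cardinal $\Omega$, and \emph{small} refers to the associated universe. A space is called small if its set of components and its homotopy groups are small. An $\infty$-category is \emph{locally small} if its mapping spaces are small. The terms \emph{complete} and \emph{continuous} refer to small limits. We write $\Spc$ for the $\infty$-category of small spaces, and $\widehat{\Spc}$ for that of spaces of size less than a sufficiently large regular cardinal. We put $[x,y] = \pi_0 \map(x,y)$ and $\Y_x = \map(x,-)$. The homotopy category of $\D$ is $\h\D$.

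\section{Initial objects and smallness}

\subsection{Weakly initial objects}
A set of objects of an $\infty$-category $\E$ is \emph{weakly initial} if every object receives a morphism from one of its members. A \emph{cone} on $\sigma \colon K \to \E$ is an extension of $\sigma$ to $K^{\triangleleft}$. The projection $\E_{/\sigma} \to \E$ is a right fibration. Hence, if $w$ is a weakly initial object and $\sigma$ admits a cone, then $\sigma$ admits a cone with vertex $w$.

Recall that $\E$ is \emph{cofiltered} if every finite diagram admits a cone. In this case every map $S^j \to \map(w,x)$, $j \geq 0$, becomes null-homotopic after precomposition with some morphism $v \to w$ \cite[Proposition 5.3.1.13]{HTT}. The following criterion is modelled on the retract arguments used in homotopy categories \cite{He}.

\begin{prop}\label{retract}
Let $\E$ be a cofiltered $\infty$-category and $w$ a weakly initial object. Suppose that there is $e \colon w \to w$ such that $fe \simeq e$ for every $f \colon w \to w$. Then the terminal functor $\E \to \widehat{\Spc}$ is a retract of $\Y_w$.
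\end{prop}
\begin{proof}
Given $\sigma \colon S^j \to \map(w,x)$, choose $g \colon v \to w$ such that $g^*\sigma$ is null-homotopic, and choose any $k \colon w \to v$. Then $e^*\sigma \simeq (gke)^*\sigma$ is null-homotopic. The spaces $\map(w,x)$ are non-empty, so the functor
\[
T = \colim \big( \Y_w \xrightarrow{e^*} \Y_w \xrightarrow{e^*} \cdots \big)
\]
has contractible values. Since $ee \simeq e$, using $e^*$ at every stage defines a cocone on this sequence, and so a map $T \to \Y_w$. As $T$ is terminal, this map is a section of $\Y_w \to T$.
\end{proof}

\subsection{Automatic smallness}
The next proposition is what makes $2$-local smallness unnecessary. Its proof tests a fundamental group on many elements at once.

\begin{prop}\label{autosmall}
Let $p \colon \E \to \D$ be a left fibration, where $\D$ is locally small. Suppose that $\E$ has a weakly initial object $w$ and that every small $1$-dimensional diagram in $\E$ admits a cone. Then $\h\E$ is locally small.
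\end{prop}
\begin{proof}
We first show that each fiber $\E_d$ has small fundamental groups. The map $\E_{w/} \to \D_{p(w)/}$ is a trivial fibration, so
\[
M = \E_{w/} \times_{\D} \{d\} \simeq \map_{\D}(p(w),d)
\]
is small. Let $\kappa$ be a small infinite cardinal which bounds the cardinalities of all its fundamental groups. Suppose that $\pi_1(\E_d,x)$ has $\kappa^+$ distinct elements. They are represented by a map
\[
\sigma \colon K = \bigvee_{\kappa^+} \Delta^1/\partial\Delta^1 \longrightarrow \E_d \subset \E.
\]
A cone on $\sigma$ with vertex $w$ is a lift of $\sigma$ to $\E_{w/}$, and this lift takes values in $M$. Thus all $\kappa^+$ elements come from a single fundamental group of $M$, which is a contradiction.

For $x, x' \in \E$, the space $\map_{\E}(x,x')$ is the homotopy fiber over $x'$ of the map $\map_{\D}(p(x),p(x')) \to \E_{p(x')}$ determined by $x$. So the non-empty fibers of $[x,x'] \to [p(x),p(x')]$ are orbits of the small group $\pi_1(\E_{p(x')},x')$. Hence $[x,x']$ is small.
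\end{proof}

\begin{prop}\label{hsmall}
Let $\D$ be an $\infty$-category with finite limits. If $\h\D$ is locally small, then so is $\D$.
\end{prop}
\begin{proof}
Let $f \colon x \to y$ and $j \geq 1$. The set $[x,y^{S^j}]$ of free homotopy classes of maps $S^j \to \map(x,y)$ is small. So $\pi_j(\map(x,y),f)$ has a small set of orbits under $\pi_1(\map(x,y),f)$, and it suffices to show that the latter group is small.

The group $\Gamma = \pi_1(\map(x,x),\id)$ is abelian, since $\map(x,x)$ is an $H$-space. Its conjugation orbits are therefore singletons, and $\Gamma$ is small. For general $f$, let $z \to x$ be the equalizer of $f$ with itself. The fiber of $\map(x,z) \to \map(x,x)$ over the identity is the loop space of $\map(x,y)$ at $f$. Thus $\pi_1(\map(x,y),f)$ maps to $[x,z]$, and the non-empty fibers are $\Gamma$-orbits.
\end{proof}

\section{The general adjoint functor theorem}

\subsection{Statement of results}
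Let $G \colon \D \to \C$ be a functor and $c \in \C$. The left fibration $G_{c/} = \D \times_{\C} \C_{c/} \to \D$ is classified by
\[
F_c = \map_{\C}(c,G(-)) \colon \D \to \widehat{\Spc}.
\]
The functor $G$ has a left adjoint if and only if every $G_{c/}$ has an initial object, that is, every $F_c$ is corepresentable \cite[Proposition 3.1.2]{NRS}.

\begin{defn}
The functor $G$ satisfies the \emph{solution set condition} if every $G_{c/}$ has a small weakly initial set. It is \emph{absolutely flat} if, for every $c$, every small diagram in $G_{c/}$ admits a cone.
\end{defn}

\begin{thm}\label{flatGAFT}
Let $\D$ be a locally small, idempotent complete $\infty$-category, and let $\C$ be any $\infty$-category. A functor $G \colon \D \to \C$ has a left adjoint if and only if it is absolutely flat and satisfies the solution set condition.
\end{thm}

\begin{thm}[GAFT]\label{GAFT}
Let $\D$ be a complete $\infty$-category such that $\h\D$ is locally small, and let $\C$ be any $\infty$-category. A functor $G \colon \D \to \C$ has a left adjoint if and only if it is continuous and satisfies the solution set condition.
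\end{thm}

The solution set condition depends only on $\h G$ \cite[Proposition 3.2.2]{NRS}. So the size conditions in Theorem \ref{GAFT} are exactly those of Freyd's theorem for $\h G$.

For the last statement, recall from \cite{NRS2} that a cone on $\sigma$ with vertex $l$ is a \emph{weak limit of order $t$} if the maps $\map(x,l) \to \lim \map(x,\sigma(-))$ are $t$-connected for all $x$. This means that their fibers are $(t-1)$-connected. Every cone has order $-1$.

\begin{coro}[$n$-GAFT]\label{nGAFT}
Let $2 \leq n < \infty$ and let $G \colon \D \to \C$ be a functor between $(n,1)$-categories. Suppose that $\D$ is locally small and has small products and weak pullbacks of order $n-1$. Then $G$ has a left adjoint if and only if it preserves small products and weak pullbacks of order $n-1$, and satisfies the solution set condition.
\end{coro}

\subsection{Proofs}
An initial object is weakly initial and is the vertex of a cone on every diagram. A right adjoint preserves limits, and also weak limits of every order. So in each case only sufficiency needs a proof.

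\medskip

\noindent \textbf{Proof of Theorem \ref{flatGAFT}.} Fix $c \in \C$ and write $p \colon \E = G_{c/} \to \D$ for the projection. The vertex $w$ of a cone on a small weakly initial set is a weakly initial object. By Proposition \ref{autosmall}, the set $[w,w]$ is small. Choose representatives $f_i$ of its elements, and regard them as a diagram of parallel arrows. A cone on this diagram with vertex $w$ gives $e, e' \colon w \to w$ with $f_i e \simeq e'$ for all $i$. One of the $f_i$ is homotopic to the identity, so $e \simeq e'$.

By Proposition \ref{retract}, the terminal functor on $\E$ is a retract of $\Y_w$. Left Kan extension along $p$ takes these two functors to $F_c$ and $\Y_{p(w)}$. Hence $F_c$ is a retract of a corepresentable functor. Since $\D$ is idempotent complete, $F_c$ is corepresentable \cite[\S 5.1.4]{HTT}. \qed

\medskip

\noindent \textbf{Proof of Theorem \ref{GAFT}.} The $\infty$-category $\D$ is locally small by Proposition \ref{hsmall}, and it is idempotent complete because it is complete. If $G$ is continuous, then every $G_{c/}$ is complete \cite[Lemma 3.2.7]{NRS}, so $G$ is absolutely flat. Now apply Theorem \ref{flatGAFT}. \qed

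\medskip

\noindent \textbf{Proof of Corollary \ref{nGAFT}.} We use \cite[Proposition 2.2.2]{NRS2}: in an $\infty$-category with small products and weak pullbacks of order $t$, every small diagram of dimension $d \leq t+2$ has a weak limit of order $t-d+1$.

Let $r$ be an object of the idempotent completion of $\D$. It is the limit of a tower $\cdots \to d \to d$ in $\D$, which we index by a $1$-dimensional simplicial set. This tower has a weak limit $l$ of order $n-1 \geq 1$ in $\D$. The map $l \to r$ induces bijections $[x,l] \cong [x,r]$ for all $x \in \D$, and hence for all retracts of such objects. So $l \simeq r$, and $\D$ is idempotent complete.

The $\infty$-category $G_{c/}$ has small products. Given a cospan in $G_{c/}$, take a weak pullback of order $n-1$ of its image in $\D$. Since $G$ preserves this weak pullback, it lifts to a cone in $G_{c/}$. The comparison maps for the lifted cone are obtained by passing to fibers from two $(n-1)$-connected maps, so they are $(n-2)$-connected. Thus $G_{c/}$ has weak pullbacks of order $n-2$, and every small diagram of dimension at most $n$ admits a cone. The mapping spaces of $G_{c/}$ are $(n-1)$-truncated, so a cone on the $n$-skeleton of a diagram extends to the whole diagram. Hence $G$ is absolutely flat, and Theorem \ref{flatGAFT} applies. \qed

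\begin{example}
Neither hypothesis on $\D$ in Theorem \ref{flatGAFT} can be dropped.

(1) Let $G$ be the inclusion of $\D$ into its idempotent completion. If $c$ is a retract of $d \in \D$, then the object $(c \to d)$ of $G_{c/}$ maps to $\id_c$. So it is weakly initial and is the vertex of a cone on every diagram. But $G$ has a left adjoint only if $\D$ is idempotent complete.

(2) Let $\D$ be the ordinary category whose objects are the small ordinals, and whose morphisms $\alpha \to \beta$ are the small ordinals $\gamma \geq \alpha, \beta$, composed by taking the maximum. Idempotents split, every object is weakly initial, and every small diagram admits a cone. But there is no initial object, so $\D \to \Delta^0$ has no left adjoint.
\end{example}

\section{A special adjoint functor theorem}

\subsection{Statement of results}
Let $\D$ be a complete $\infty$-category. A morphism $x \to y$ is a \emph{monomorphism} if $x \to x \times_y x$ is an equivalence. We call $\D$ \emph{well-powered} if every object has a small set of subobjects.

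Fix a class $\M$ of monomorphisms which contains the equivalences and is stable under pullback. The main cases are all monomorphisms, and the equivalences alone. An \emph{$\M$-intersection} is the wide pullback of a family, not necessarily small, of morphisms in $\M$ with a common target.

\begin{defn}
Let $Q$ be a set of objects of $\D$, and put $Q_0 = Q$. For $\alpha > 0$, let $Q_\alpha$ consist of the objects which admit a morphism in $\M$ to the limit of a small diagram with values in $\bigcup_{\beta < \alpha} Q_\beta$. We say that $Q$ is \emph{boundedly $\M$-cogenerating} if $Q_\alpha$ contains all objects of $\D$ for some small ordinal $\alpha$.
\end{defn}

\begin{thm}[SAFT]\label{SAFT}
Let $\D$ be a locally small complete $\infty$-category which has $\M$-intersections and a small boundedly $\M$-cogenerating set $Q$. Let $\C$ be any $\infty$-category. A functor $G \colon \D \to \C$ has a left adjoint if and only if it is continuous, it preserves $\M$-intersections, and $\map_{\C}(c,G(q))$ is small for all $c \in \C$ and $q \in Q$.
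\end{thm}

Both conditions on intersections are automatic for continuous $G$ if $\D$ is well-powered, or if $\M$ consists of the equivalences.

\begin{example}\label{faithful}
Suppose that the functors $\map(-,q)$, $q \in Q$, are jointly faithful, in the sense that together they induce monomorphisms on mapping spaces. Then $y \to \prod_{q \in Q} q^{\map(y,q)}$ is a monomorphism for every $y$. So $Q_1$ contains all objects when $\M$ consists of all monomorphisms. For ordinary categories we recover the classical SAFT in the form \cite[V.8, Theorem 2]{ML}.
\end{example}

Taking for $\M$ the equivalences and dualizing gives the following. The case $\alpha = 1$ is \cite[Theorem 4.1.3 and Corollary 4.1.5]{NRS}.

\begin{coro}\label{LAFT}
Let $\C$ be a locally small cocomplete $\infty$-category. Suppose that there are a small set of objects and a small ordinal $\alpha$ such that every object is obtained from this set in at most $\alpha$ rounds of small colimits. Then every cocontinuous functor from $\C$ to a locally small $\infty$-category has a right adjoint, and $\C$ is complete.
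\end{coro}
\begin{proof}
The first claim is dual to Theorem \ref{SAFT}. For the second, apply the first to the diagonal functors $\C \to \C^K$, where $K$ is small.
\end{proof}

\begin{example}
Let $\C' \to \C$ be monadic, where $\C'$ is locally small and cocomplete. If $\C$ satisfies the hypothesis of Corollary \ref{LAFT} for $\alpha$, then $\C'$ satisfies it for $\alpha+1$, because every algebra is a geometric realization of free algebras \cite[\S 4.7.3]{HA}. The monad need not be accessible, and the construction can be iterated.
\end{example}

\subsection{Proof of Theorem \ref{SAFT}}
Let $\F \subset \Fun(\D,\Spc)$ be the full subcategory of continuous functors which preserve $\M$-intersections. It contains the corepresentable functors and is closed under small limits.

Let $A$ be a class of objects of $\D$. An \emph{$A$-solution} for $F \in \F$ is a map $\Y_w \to F$ such that $[w,a] \to \pi_0 F(a)$ is surjective for all $a \in A$. We call $A$ \emph{solvable} if every $F \in \F$ has an $A$-solution. It is essential to treat all $F$ simultaneously.

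\begin{lem}\label{factor}
Let $P \in \Fun(\D,\Spc)$ lie in the closure of the corepresentable functors under small colimits. Then every map $P \to F$ with $F \in \F$ factors through a corepresentable functor.
\end{lem}
\begin{proof}
The functor $\D \to \Fun(\F,\widehat{\Spc})$, $d \mapsto \Nat(\Y_d,-)$, is fully faithful by the Yoneda lemma, and it is continuous because the objects of $\F$ are. So its essential image is closed under small limits and contains $\Nat(P,-)$. By the Yoneda lemma in $\F$, an equivalence $\Nat(\Y_w,-) \simeq \Nat(P,-)$ is induced by a map $P \to \Y_w$.
\end{proof}

\begin{lem}\label{limits}
If $A$ is solvable, then so is the class of limits of small diagrams with values in $A$.
\end{lem}
\begin{proof}
Let $F \in \F$. We use a form of the small object argument to construct a sequence $\Y_{w_0} \to \Y_{w_1} \to \cdots$ over $F$. Let $w_0$ be the terminal object. Given $\Y_{w_n} \to F$, put
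\[
F_j = (\Y_{w_n})^{S^{j-1}} \times_{F^{S^{j-1}}} F \in \F \qquad (j \geq 0,\ S^{-1} = \varnothing).
\]
A point of $F_j(d)$ is a point $x \in F(d)$ together with a map from $S^{j-1}$ to the fiber of $\Y_{w_n}(d) \to F(d)$ over $x$. Choose $A$-solutions $\Y_{v_j} \to F_j$. By adjunction they determine a map to $F$ from the pushout $P$ of
\[
\coprod_j \Y_{v_j} \longleftarrow \coprod_j S^{j-1} \times \Y_{v_j} \longrightarrow \Y_{w_n}.
\]
By Lemma \ref{factor}, this map factors as $P \to \Y_{w_{n+1}} \to F$.

Let $a \in A$. Up to homotopy, every point of $F_j(a)$ is induced by a morphism $v_j \to a$. Hence every map from $S^{j-1}$ to a fiber of $\Y_{w_n}(a) \to F(a)$ extends over the disk in the corresponding fiber of $\Y_{w_{n+1}}(a) \to F(a)$. It follows that $T = \colim_n \Y_{w_n} \to F$ is an equivalence at every $a \in A$.

By Lemma \ref{factor} again, this map factors as $T \to \Y_w \to F$. If $d$ is the limit of a small diagram $\sigma$ with values in $A$, then the composite
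\[
\lim T\sigma \longrightarrow \lim \Y_w \sigma \simeq \map(w,d) \longrightarrow F(d) \simeq \lim F\sigma
\]
is an equivalence. So $[w,d] \to \pi_0F(d)$ is surjective.
\end{proof}

\begin{lem}\label{subobjects}
If $A$ is solvable, then so is the class of objects which admit a morphism in $\M$ to an object of $A$.
\end{lem}
\begin{proof}
This is the classical argument. Let $u \in F(w)$ be an $A$-solution. Let $w'$ be the intersection of all $v \to w$ in $\M$ such that $u$ lifts to $F(v)$. Since $F$ preserves this intersection, $u$ lifts to a point $u' \in F(w')$.

Let $m \colon b \to a$ be in $\M$, with $a \in A$, and let $x \in F(b)$. Choose $f \colon w \to a$ with $f_*u \simeq m_*x$. Then $u$ lifts to $F(w \times_a b)$, so we get a morphism $w' \to w \times_a b \to b$. The image of $u'$ in $F(b)$ and the point $x$ have equivalent images in $F(a)$. They are therefore equivalent, because $F(m)$ is a monomorphism.
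\end{proof}

\noindent \textbf{Proof of Theorem \ref{SAFT}.} The conditions are clearly necessary. Suppose that they hold. A single object $a$ forms a solvable class: take the product of copies of $a$ indexed by $\pi_0F(a)$. A small union of solvable classes is solvable: take the product of the solutions. By Lemmas \ref{limits} and \ref{subobjects} and transfinite induction, $Q_\alpha$ is solvable for every small $\alpha$. So the class of all objects is solvable.

Let $c \in \C$. The objects $d$ for which $F_c(d)$ is small include $Q$, and they are closed under small limits and subobjects. Hence $F_c \in \F$. A solution for $F_c$ relative to all objects is a weakly initial object of $G_{c/}$. Now apply Theorem \ref{GAFT}. \qed

\section{Continuous functors without left adjoints}

\subsection{Statement of results}
Suppose that $\D$ is the closure of a set $Q$ under small limits. Then the functors $\map(-,q)$, $q \in Q$, are jointly conservative. If $\D$ is an ordinary category, they are also jointly faithful, so Freyd's SAFT applies when $\D$ is locally small and well-powered. This breaks down one categorical level higher.

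\begin{thm}\label{ex-two}
There is a locally small, complete, well-powered $(2,1)$-category $\D$ which is the closure of one object under small limits and has no initial object. In particular, the continuous functor $\D \to \Delta^0$ has no left adjoint.
\end{thm}

A stable $\infty$-category is always well-powered, since its monomorphisms are equivalences. The next theorem shows that a stronger smallness condition does not help. In the stable case we write $\Map$ for mapping spectra and put $[x,y]_* = \bigoplus_m \pi_m \Map(x,y)$.

\begin{thm}\label{ex-stable}
There are a locally small complete stable $\infty$-category $\D$ and an object $q \in \D$ such that:
\begin{enumerate}
\item $\D$ is the closure of the shifts of $q$ under small limits;
\item for every small cardinal $\mu$, the objects $x$ with $|[x,q]_*| \leq \mu$ form a small set up to equivalence;
\item the coproduct of countably many copies of $q$ does not exist, either in $\D$ or in $\h\D$.
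\end{enumerate}
In particular, the continuous functor $\D \to \D^{\mathbb N}$ has no left adjoint.
\end{thm}

Thus the bound on $\alpha$ cannot be removed from Theorem \ref{SAFT} or Corollary \ref{LAFT}.

\begin{remark}
The SAFT is therefore true for jointly faithful cogenerators (Example \ref{faithful}) and false for jointly conservative ones. One could instead ask that $Q$ separate the morphisms of $\h\D$. We do not decide that variant.
\end{remark}

Our last result shows that the solution set condition in Theorem \ref{GAFT}, and the accessibility of the functor in \cite[Theorem 4.1.1]{NRS}, are needed even when the source is stable and presentable.

\begin{thm}\label{ex-presentable}
Assume that there are infinitely many small measurable cardinals. Then there is a stable presentable $\infty$-category $\D$ such that:
\begin{enumerate}
\item for every $x \in \D$ there is $a \neq 0$ with $\Map(a,x) \simeq 0$;
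\item there is a continuous functor $\D \to \Spc$ without a left adjoint;
\item there is a homological functor $\h\D \to \mathrm{Ab}$ which preserves small products and is not representable.
\end{enumerate}
\end{thm}

The homotopy category of a stable presentable $\infty$-category is well generated, by \cite[Proposition 1.4.4.9]{HA} and the localization theory of \cite{Ne}. So (3) answers Neeman's question under the stated assumption.

\subsection{Proof of Theorem \ref{ex-two}}
We construct $\C = \D^{\op}$. The construction is in the spirit of the known cocomplete ordinary categories which have a strong generator but are not complete; see \cite{AHR, BT1}. The new point is that $\C$ is co-well-powered. We identify groupoids with $1$-truncated spaces.

For a small ordinal $i$, let $S_i$ be the set of symbols $a_j, b_j$ with $j \leq i$. Let $\widetilde{\C}$ be the comma $\infty$-category of pairs $(i, S_i \to X)$, where $X$ is a small groupoid. The mapping space from $(i,X)$ to $(i',X')$ is the space of maps under $S_i$ if $i \leq i'$, and is empty otherwise. So $\widetilde{\C}$ is a locally small $(2,1)$-category. It is cocomplete: given a small diagram $(i_k,X_k)$, put $i = \sup i_k$ and take the colimit of the $X_k \sqcup (S_i \smallsetminus S_{i_k})$ in groupoids under $S_i$.

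Write $a \sim b$ if $a$ and $b$ lie in the same component. Let $\C \subset \widetilde{\C}$ be the full subcategory of those $(i,X)$ for which
\[
a_j \sim b_j \ \text{ for all } j < i, \qquad a_i \not\sim b_i.
\]
Every small ordinal $i$ occurs, so $\C$ has no terminal object.

\smallskip

\emph{Colimits.} Let $(i,X)$ be the colimit in $\widetilde{\C}$ of a small diagram in $\C$. Then $a_j \sim b_j$ for all $j<i$. If $a_i \not\sim b_i$, then $(i,X)$ is the colimit in $\C$. Otherwise $(i,X)$ has no morphism to any $(i',X') \in \C$ with $i' \leq i$. In that case $(i+1, X \sqcup \{a_{i+1},b_{i+1}\})$ lies in $\C$ and has the same mapping spaces to objects of $\C$, so it is the colimit.

\smallskip

\emph{Generation.} The object $g = (0, S_0 \sqcup *)$ corepresents $(i,X) \mapsto X$. Let $\C'$ be its closure under small colimits in $\C$. Attaching cells is a pushout along a coproduct of maps $S^{k-1} \otimes g \to g$, so $\C'$ is closed under this operation.

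Let $\Gamma_i$ be the quotient set of $S_i$ in which $a_j = b_j$ for all $j<i$. The object $(0,\Gamma_0)$ is initial. The object $(i+1,\Gamma_{i+1})$ is obtained from $(i,\Gamma_i)$ by attaching, in $\C$, a $1$-cell from $a_i$ to $b_i$. For a limit ordinal $i$, the object $(i,\Gamma_i)$ is the colimit of its predecessors. So all these objects lie in $\C'$. Any $(i,X) \in \C$ receives a morphism from $(i,\Gamma_i)$, and $X$ is obtained from $\Gamma_i$ by attaching cells of dimension at most $2$ and truncating. Each intermediate stage maps to $X$, so it satisfies $a_i \not\sim b_i$. Hence $\C' = \C$.

\smallskip

\emph{Quotients.} Let $(i,X) \to (i',X')$ be an epimorphism in $\C$, and put $Z = X \sqcup (S_{i'} \smallsetminus S_i)$. Let $W$ be the homotopy pushout $X' \sqcup_Z X'$. The cokernel pair in $\widetilde{\C}$ is $(i',\tau_{\leq 1}W)$. It maps to $(i',X')$, so it lies in $\C$. Therefore $\tau_{\leq 1}W \to X'$ is an equivalence, and the fibers of $W \to X'$ are simply connected.

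These fibers are the unreduced suspensions of the fibers of $Z \to X'$, which must then be non-empty and connected. Thus $Z \to X'$ is bijective on components and surjective on fundamental groups. If $i < i'$, then $a_i \sim b_i$ holds in $X'$ but not in $Z$, which is impossible. So $i = i'$ and $Z = X$. The epimorphism is then determined by one normal subgroup for each component of $X$, and there is only a small set of these. \qed

\subsection{Proof of Theorem \ref{ex-stable}}
We adjoin limits in stages, in such a way that each new object has very many morphisms to $q$. A stable $\infty$-category is called \emph{rational} if multiplication by each positive integer is an equivalence on every object.

\begin{lem}\label{step}
Let $\A$ be an essentially small rational stable $\infty$-category and let $0 \neq q \in \A$. Let $\kappa$ and $\mu$ be small cardinals, with $\kappa$ regular and uncountable. Then $\A$ is a full stable subcategory of an essentially small rational stable $\infty$-category $\A'$ such that:
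\begin{enumerate}
\item[(a)] the inclusion preserves all small products which exist in $\A$;
\item[(b)] $\A'$ has $\kappa$-small products, and is generated by $\A$ under these products, shifts and fibers;
\item[(c)] every $x \in \A'$ is a retract of an object of $\A$ or satisfies $|[x,q]_*| > \mu$.
\end{enumerate}
\end{lem}
\begin{proof}
The Yoneda embedding $\A \to \Ind(\A)$ preserves all small limits that exist. Let $\B \subset \Ind(\A)$ be the closure of $\A$ under $\kappa$-small products, shifts and fibers. It is essentially small. The Verdier quotient $\B/\A$ is stable and rational, and an object vanishes in it exactly when it is a retract of an object of $\A$ \cite[Theorem I.3.3]{NS}. Define an exact functor from $\B$ to rational spectra by
\[
H(y) = \bigoplus_{b} \Map_{\B/\A}(b,y),
\]
where $b$ runs through representatives of the objects of $\B$. Then $H(y) \simeq 0$ if and only if $y$ is a retract of an object of $\A$.

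Choose a small infinite cardinal $\nu \geq \mu$ with $\nu \geq |[y,q]_*|$ for all $y \in \B$, and put
\[
E \colon \B \to \Ind(\A), \qquad E(y) = \bigoplus_{\nu} H(y) \otimes q.
\]
Let $\LL$ be the $\infty$-category of pairs $(y,\xi)$ with $y \in \B$ and $\xi \colon E(y) \to y$. This is the lax equalizer of $E$ and the inclusion $\B \subset \Ind(\A)$. By \cite[Proposition II.1.5]{NS}, it is stable, the projection $\LL \to \B$ is exact and conservative, and there are fiber sequences
\begin{equation}\label{fibseq}
\Map_{\LL}((y,\xi),(y',\xi')) \longrightarrow \Map(y,y') \longrightarrow \Map(E(y),y').
\end{equation}
By the same proposition, the projection creates those limits in $\B$ which are preserved by the inclusion into $\Ind(\A)$. Moreover, $\LL$ is essentially small and rational.

By \eqref{fibseq}, the pairs with $E(y) \simeq 0$ span a full subcategory of $\LL$ which is equivalent to the category of retracts in $\B$ of objects of $\A$. In particular $\A$ embeds in $\LL$. Let $\A'$ be its closure under $\kappa$-small products, shifts and fibers. Then (a) and (b) hold.

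Let $x = (y,\xi) \in \A'$. If $H(y) \simeq 0$, then $x$ is a retract of an object of $\A$. Otherwise $H(y)$ has a shift of the Eilenberg--Mac\,Lane spectrum of $\Q$ as a summand. So $E(y)$ has a shift of $\bigoplus_\nu q$ as a summand, and $|[E(y),q]_*| \geq 2^{\nu}$. Since $|[y,q]_*| \leq \nu$, the long exact sequence of \eqref{fibseq} gives $|[x,q]_*| > \nu \geq \mu$.
\end{proof}

\noindent \textbf{Proof of Theorem \ref{ex-stable}.} Let $\A_0$ be the $\infty$-category of perfect complexes over $\Q$, and let $q = \Q$. For $\alpha < \Omega$, obtain $\A_{\alpha+1}$ from $\A_\alpha$ by Lemma \ref{step}, with $\kappa = \aleph_{\alpha+1}$ and $\mu = 2^{\aleph_\alpha}$. Take unions at limit ordinals, and put $\D = \bigcup_{\alpha<\Omega} \A_\alpha$. This $\infty$-category is stable and locally small.

By (a) and induction, a product in $\A_\alpha$ remains a product at every later stage, and hence in $\D$. Every small family of objects lies in some $\A_\alpha$ and has size less than $\aleph_{\alpha+1}$, so it has a product in $\A_{\alpha+1}$. Thus $\D$ is complete. The closure of the shifts of $q$ under limits is invariant under shifts, so (b) gives (1).

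We claim that if $|[x,q]_*| \leq 2^{\aleph_\gamma}$, then $x$ is a retract of an object of $\A_\gamma$. Let $\alpha$ be least such that $x$ is a retract of an object of $\A_\alpha$. It is not a limit ordinal, and there is nothing to prove if $\alpha = 0$. Let $\alpha = \beta+1$. Then $\A_\alpha$ has countable limits and is therefore idempotent complete, so $x \in \A_\alpha$. By (c) and minimality, $|[x,q]_*| > 2^{\aleph_\beta}$. Hence $\beta < \gamma$, which proves the claim and also (2).

A coproduct $x$ of countably many copies of $q$ would satisfy $[x,q]_* \cong \Q^{\mathbb N}$. By the claim for $\gamma = 0$, it would be a perfect complex. Then $[x,q]_*$ would be finite-dimensional, a contradiction. \qed

\subsection{Proof of Theorem \ref{ex-presentable}}
Let $\lambda_0 < \lambda_1 < \cdots$ be small measurable cardinals, and let $\U_n$ be a $\lambda_n$-complete non-principal ultrafilter on $\lambda_n$. Ordered by reverse inclusion, $\U_n$ is $\lambda_n$-filtered. On any stable presentable $\infty$-category there is an exact accessible ultrapower functor
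\[
T_n(u) = \colim_{S \in \U_n} u^S.
\]

Let $\C_0$ be the derived $\infty$-category of $\Q$. Given $\C_n$, let $\C_{n+1}$ be the comma $\infty$-category of triples
\[
(u,v,\phi), \qquad u, v \in \C_n, \quad \phi \colon T_n(u) \to v.
\]
It is stable and accessible \cite[Proposition 5.4.6.6]{HTT}, and its limits are computed componentwise. The colimit of a small diagram $(u_k,v_k,\phi_k)$ has components $u = \colim u_k$ and the pushout of
\[
T_n(u) \longleftarrow \colim T_n(u_k) \longrightarrow \colim v_k.
\]
So $\C_{n+1}$ is presentable, and the colimits preserved by $T_n$ are computed componentwise. The functor
\[
R_n \colon \C_{n+1} \to \C_n, \qquad (u,v,\phi) \mapsto v,
\]
has the fully faithful left adjoint $v \mapsto (0,v,0)$. We define $\D$ to be the limit of the tower of the $R_n$. It is stable and presentable \cite[Theorem 5.5.3.18]{HTT}.

Define conservative functors $P_n \colon \C_n \to (\C_0)^{2^n}$ by $P_0 = \id$ and $P_{n+1}(u,v,\phi) = (P_n u, P_n v)$.

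\begin{lem}\label{pointwise}
The functor $P_n$ preserves small limits, countable colimits and $\lambda_n$-filtered colimits. The functor $R_n$ preserves countable colimits.
\end{lem}
\begin{proof}
The first claim is trivial for $n=0$. Assume it for $n$. Then $P_n$ commutes with $T_n$. On $\C_0$, the functor $T_n$ takes ultrapowers of homotopy groups. It preserves $\lambda_{n+1}$-filtered colimits because $\lambda_n < \lambda_{n+1}$. It also preserves countable sums: a $\lambda_n$-indexed family of elements in a countable sum has constant finite support on a set in $\U_n$, by countable completeness. Being exact, it preserves countable colimits.

Since $P_n$ is conservative, $T_n$ preserves both kinds of colimits on $\C_n$. They are therefore computed componentwise in $\C_{n+1}$. This proves the claims for $P_{n+1}$ and $R_n$.
\end{proof}

We call a morphism in $\C_n$ \emph{injective} if all components of its image under $P_n$ are injective on homotopy groups.

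\begin{lem}\label{kill}
Let $a \in \C_n$ and $x \in \C_{n+1}$. There are $a' \in \C_{n+1}$ and an injective morphism $e \colon a \to R_n a'$ such that the induced map $[a',x]_* \to [a,R_n x]_*$ is zero.
\end{lem}
\begin{proof}
We omit the index $n$ from $\lambda$, $\U$ and $T$. Write $x = (u',v',\phi')$ and choose a small regular cardinal $\kappa$ greater than $\lambda$ and $|[a,u']_*|$. Put $u = \bigoplus_\kappa a$, with summand inclusions $\iota_i$. A function $\ell \colon \lambda \to \kappa$ gives a morphism
\[
\sigma_\ell \colon a \xrightarrow{(\iota_{\ell(\alpha)})_\alpha} u^{\lambda} \longrightarrow T(u).
\]
Its homotopy class depends only on the class of $\ell$ in $J = \kappa^\lambda/\U$. Choosing representatives, we obtain $\sigma \colon \bigoplus_J a \to T(u)$.

We show that $\sigma$ is injective. Its source is the $\lambda$-filtered colimit of the sums $\bigoplus_{J'} a$ with $|J'| < \lambda$. By Lemma \ref{pointwise}, it suffices to consider one such sum. By $\lambda$-completeness, there is $S_0 \in \U$ such that, for each $\alpha \in S_0$, the values $\ell(\alpha)$ with $\ell \in J'$ are distinct. For $S \subset S_0$ in $\U$, every component of $\bigoplus_{J'} a \to u^S$ is then a summand inclusion. So these maps are split monomorphisms. By Lemma \ref{pointwise} again, their colimit over $S$ is injective.

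Let $\epsilon \colon \bigoplus_J a \to a$ be zero on the summands indexed by classes of constant functions, and the identity on all other summands. Let $v$ be the pushout of $\epsilon$ and $\sigma$, with structure maps $e \colon a \to v$ and $\phi \colon T(u) \to v$. The map from the fiber of $e$ to $a$ factors through the map from the fiber of $\sigma$ to $\bigoplus_J a$. So $e$ is injective. Put $a' = (u,v,\phi)$.

A morphism $a' \to x$ gives $f \colon u \to u'$ and $g \colon v \to v'$ with $g\phi \simeq \phi' T(f)$. By the choice of $\kappa$, there is an injective function $\ell \colon \lambda \to \kappa$ such that all the morphisms $f\iota_{\ell(\alpha)}$ are homotopic. Let $\ell_0$ be the constant function with value $\ell(0)$. Then $T(f)\sigma_\ell \simeq T(f)\sigma_{\ell_0}$. Since $\U$ is non-principal, $\ell$ is not constant modulo $\U$. So $\phi\sigma_\ell \simeq e$, whereas $\phi\sigma_{\ell_0} \simeq 0$. Hence
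\[
ge \simeq \phi' T(f) \sigma_\ell \simeq \phi' T(f) \sigma_{\ell_0} \simeq g\phi\sigma_{\ell_0} \simeq 0.
\]
The same argument applies to every shift of $x$.
\end{proof}

\noindent \textbf{Proof of Theorem \ref{ex-presentable}.} Let $x = (x_n)_n \in \D$. The projection $\D \to \C_n$ has a fully faithful left adjoint $I_n$, obtained by iterating $v \mapsto (0,v,0)$. Start with $a_0 = \Q \in \C_0$, and obtain $a_{n+1}$ by applying Lemma \ref{kill} to $a_n$ and $x_{n+1}$. The morphisms $a_n \to R_n a_{n+1}$ give a sequence $I_0 a_0 \to I_1 a_1 \to \cdots$ in $\D$. Let $a$ be its colimit. Then
\[
\Map(a,x) \simeq \lim_n \Map(a_n,x_n) \simeq 0,
\]
because the transition maps vanish on homotopy groups.

By Lemma \ref{pointwise}, the projection $\D \to \C_0$ preserves countable colimits. It sends our sequence to a sequence which starts with $\Q$ and whose maps are injective on homotopy groups. So $a \neq 0$, and (1) holds.

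The rest follows the classical argument with large simple groups. Enumerate the objects of $\D$ up to equivalence as $(y_\beta)_{\beta<\Omega}$. By (1), choose $b_\alpha \neq 0$ with $\Map(b_\alpha, \prod_{\beta \leq \alpha} y_\beta) \simeq 0$, and put
\[
F(y) = \prod_{\alpha<\Omega} \map(b_\alpha,y).
\]
For each $y$, only a small set of factors is non-contractible. So $F$ is a continuous functor $\D \to \Spc$, and $\pi_0F$ is a homological functor on $\h\D$ which preserves small products. If $\pi_0 F$ were represented by $y_\beta$, then every $b_\alpha$ would be a retract of $y_\beta$. This contradicts $[b_\beta,y_\beta] = 0$ and $b_\beta \neq 0$, so (3) holds. A left adjoint of $F$ would send the point to an object corepresenting $F$, so (2) holds as well. \qed

\end{document}
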